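\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[breaklinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dK}{d_{\mathrm K}}

\begin{document}

\title{\bf A Lee--Yang theorem and normal approximations for stationary distributions of structured Wright--Fisher models}
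\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a two-type Wright--Fisher population spread over any finite number of islands and seed banks, and the corresponding Moran model on a graph. No formula for the stationary distribution is known, even with two neutral islands. We prove that it nevertheless satisfies a Lee--Yang theorem: its moment generating function has no zeros in an explicit half-plane. Selection of any strength is allowed, provided that migration is conservative and mutation does not oppose selection. This leads to a normal approximation for the mean allele frequency, with an explicit error bound that is uniform in the number of islands, the migration rates and the strength of selection. For neutral populations with arbitrary migration, we show that the mean frequency is asymptotically normal if and only if its largest correlation with a single individual tends to zero. As a consequence, a conjecture of Pymar and Rivera on the noisy voter model holds on all vertex-transitive graphs, and fails on some regular graphs.
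\end{abstract}

\section{Introduction}

The equilibrium of a single population under mutation, selection and genetic drift is given by Wright's formula \cite{Wright}, a beta density with an exponential tilt. No such formula is available once the population is subdivided. In this paper we find an exact property of Wright's distribution that survives subdivision, and use it to approximate the stationary distribution for arbitrary geographies. We first define the two models.

Let $V$ be a finite set, and let $q=(q_{ij})$ be an irreducible rate matrix on $V$, with zero row sums and stationary distribution $(\pi_i)$. At location $i$, type 2 mutates to type 1 at rate $a_i\ge0$, and type 1 mutates to type 2 at rate $b_i\geq0$. We assume $\sum_i a_i>0$ and $\sum_i b_i>0$.

The \emph{island diffusion} follows the frequencies $x\in[0,1]^V$ of type 1. Its generator is
\begin{equation}\label{eq:gen}
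\cA f=\sum_{i}\Big[a_i(1-x_i)-b_ix_i+\sum_jq_{ij}x_j+s_ix_i(1-x_i)\Big]\partial_if+\sum_i\frac{\gamma_i}{2}x_i(1-x_i)\partial_i^2f,
\end{equation}
where the $\gamma_i\ge0$ are not all zero, and
\begin{equation}\label{eq:sel}
s_i=S\pi_i\gamma_i\qquad\text{for some }S\ge0.
\end{equation}
We write $N=1/\max_i\pi_i\gamma_i$ and $s=S/N$.

In the usual interpretation, island $i$ has size $N_i=1/\gamma_i$ and an ancestral lineage migrates according to $q$. Migration is \emph{conservative} if each island receives as many migrants as it sends out. In that case $N=\sum_iN_i$ and $\pi_i=N_i/N$, and \eqref{eq:sel} says that type 1 has the same advantage $s$ everywhere. A location with $\gamma_i=0$ is a seed bank, where there is neither reproduction nor selection. If $S=0$ there is no restriction on $q$ or $\gamma$, and $|V|=2$ gives the two-island and seed-bank diffusions of \cite{Blath,GW}.

The \emph{Moran model} has one individual at each point of $V$, and mutation as above. Individual $i$ is replaced by an offspring of $j\neq i$ at rate $\lambda q_{ij}$ if $j$ has type 1, and at rate $q_{ij}$ otherwise, where $\lambda\ge1$. If $\lambda>1$ we assume that $(\pi_i)$ is uniform, which is again conservative migration. We put $S=\frac12|V|\log\lambda$. The neutral case $\lambda=1$ is the noisy voter model.

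In both models, $X=(X_i)$ denotes the stationary vector of type 1 frequencies, so that $X_i\in\{0,1\}$ in the Moran model. The quantity of interest is the mean frequency
\[
W=\sum_i\pi_iX_i .
\]

Most existing approximations treat extreme migration rates. Burden and Griffiths \cite{BG} expand the two-island law for small rates. Under fast migration the population behaves like a single island; see \cite{Nagylaki,CCC}, and \cite{CM} for a formal reduction that includes selection. Gan and Wilke-Berenguer \cite{GW}, whose work is our starting point, use Stein's method to bound the errors in the diffusion and beta approximations of the neutral two-island and seed-bank chains.

When mutation or selection acts faster than the population mixes, there is no reduction to one island, and one hopes instead for a normal approximation. For the neutral voter model with symmetric noise, Pymar and Rivera \cite{PR} give sufficient conditions, and find the exact threshold on several families of graphs, including cycles and tori. They conjecture that, provided no individual carries too much weight, $W$ is asymptotically normal whenever the mutation rate times the mean meeting time of two lineages diverges. We are not aware of an earlier error bound for general structure with selection.

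\subsection{The approximating distribution}

Let $\sigma^2=\Var W$, which we assume to be positive, and let $U=(W-\E W)/\sigma$. We measure the distance from the standard normal distribution function $\Phi$ by
\[
\dK=\sup_{x\in\mathbb R}|\P(U\le x)-\Phi(x)| .
\]
Our approach is through the complex moment generating function and its logarithmic derivatives,
\[
Z(z)=\E\, e^{\sum_iz_i\pi_iX_i},\qquad m_j(z)=\frac{\E\big[X_je^{\sum_iz_i\pi_iX_i}\big]}{Z(z)},\qquad z\in\mathbb C^V .
\]
We will use the following condition, which says that mutation does not oppose selection:
\begin{equation}\label{eq:M}
a_i\ge b_i\ \text{ for all $i$ (diffusion)},\qquad a_i\ge\sqrt\lambda\,b_i\ \text{ for all $i$ (Moran model)}.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:LYs}
In either model, if \eqref{eq:M} holds, then $Z(z)\ne0$ whenever $\Re z_i>-S$ for all $i$.
\end{theorem}

This is the conclusion of the Lee--Yang theorem \cite{LY} for a ferromagnet, with selection in the role of the external field. Here the dynamics are in general not reversible, and no Hamiltonian is available.

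For the next theorem set
\[
h=N\sum_i\pi_i^2\gamma_i\,\E[X_i(1-X_i)]\le\tfrac14 .
\]
For conservative migration without seed banks, $2h$ is the mean heterozygosity within islands.

\begin{theorem}\label{thm:sels}
Consider the island diffusion with constant mutation rates $a\ge b$, and let $\mu=a+b$. There is an absolute constant $C$ such that, for all $V$, $q$, $\gamma$ and $s\ge0$,
\[
\dK\le \frac{C\log(1/h)}{\sqrt{N(s+\mu)h}} .
\]
\end{theorem}

The logarithm cannot be removed, and the theorem is false with no assumption on $a/b$; see Remarks~\ref{rem:log} and~\ref{rem:bias}.

Call a model \emph{neutral with bias $p\in(0,1)$} if $S=0$, $a_i=p\mu_i$ and $b_i=(1-p)\mu_i$ for some rates $\mu_i\ge0$. For such a model define
\[
\rho=\max_i\frac{\Cov(X_i,W)}{\sigma\sqrt{p(1-p)}} .
\]
This is the largest correlation between $W$ and the type of one individual. It is determined by the probabilities of identity by descent of \emph{pairs} of individuals.

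\begin{theorem}\label{thm:neus}
Fix $p\in(0,1)$. Along any sequence of neutral island diffusions or Moran models with bias $p$, the variable $U$ converges in distribution to the standard normal if and only if $\rho\to0$. Moreover, $\dK=\mathrm O(\rho)$.
\end{theorem}

Section~2 states the results in full, with explicit constants, and discusses their sharpness and the conjecture of \cite{PR}. The proofs are in Section~3.

\section{Full results and further discussion}

We begin with the complete form of Theorem~\ref{thm:LYs}.

\begin{theorem}\label{thm:LY}
In either model, assume \eqref{eq:M}. If $\Re z_i>-S$ for all $i$, then
\[
Z(z)\ne0\qquad\text{and}\qquad\Re m_j(z)\ge\tfrac12\quad\text{for all }j .
\]
If $S=0$ and $a_i=b_i$ for all $i$, then there are numbers $0<\alpha_1\le\alpha_2\le\cdots$ such that
\begin{equation}\label{eq:prod}
\E\, e^{z(W-1/2)}=\prod_{k\geq1}\Big(1+\frac{z^2}{\alpha_k^2}\Big),\qquad z\in\mathbb C,
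\end{equation}
and $\E e^{xU}\le e^{x^2/2}$ for all real $x$.
\end{theorem}

For one island, \eqref{eq:prod} is the product formula for a Bessel function. For the voter model on a cycle, the stationary law is an Ising measure and the classical theorem applies. Theorem~\ref{thm:LY} shows that the same structure is present for every migration matrix.

The next theorem contains Theorem~\ref{thm:sels}. We write $\kappa_k(U)$ for the $k$th cumulant of $U$.

\begin{theorem}\label{thm:sel}
Suppose that one of the following holds.
\begin{enumerate}
\item The model is of either kind, $S>0$, and \eqref{eq:M} holds. In this case set $R=S$.
\item The model is an island diffusion with constant mutation rates $a$ and $b$, and, with $\mu=a+b$, either $a\ge b$ or $s\le\mu/8$. In this case set $R=N(s+\mu)/9$.
\end{enumerate}
Then $R\sigma^2\le2$, and with $D=R\sigma\big/\big(6\log\frac{40}{R\sigma^2}\big)$,
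\begin{equation}\label{eq:three}
\begin{gathered}
\dK\le\frac{33}{D},\qquad |\kappa_k(U)|\le\frac{2\,k!}{D^{k-2}}\quad\text{for }k\ge3,\\
\P(|U|\ge t)\le2e^{-t^2/4}\quad\text{for }0\le t\le 2D/5 .
\end{gathered}
\end{equation}
In the second case we also have $R\sigma^2\ge h/18$, and hence
\[
\dK\le\frac{2600\log(720/h)}{\sqrt{N(s+\mu)h}} .
\]
\end{theorem}

The first case allows seed banks in which there is no mutation. In the second case, stationarity gives $sh=\mu\E W-a$, so that
\[
N(s+\mu)h=N\mu\,(h+\E W-a/\mu).
\]
Up to the logarithm, the error is therefore of order $(N\mu)^{-1/2}$ unless the heterozygosity and the response to selection are both small. This is already the order of the error for a single neutral island with $a\ne b$.

\begin{remark}\label{rem:log}
The logarithm in Theorem~\ref{thm:sels} cannot be replaced by a function of smaller order. Take $k\to\infty$ islands with $\gamma_i=1$, $s=\frac12\log k$, $\mu=s^2/k$ and $a=b$. As symmetric migration rates tend to zero, the variables $Y_i=1-X_i$ become independent, with density proportional to $y^{\mu-1}(1-y)^{\mu-1}e^{-2sy}$. The normalising constant is asymptotic to $1/\mu$. Splitting the integrals at $y=\frac12$ gives
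\[
k\,\P(Y_1>\tfrac12)\to1,\qquad k\Var Y_1\to\tfrac54,\qquad h\sim\mu/(2s).
\]
Lindeberg's condition fails, so $W$ is not asymptotically normal if migration is weak enough. Yet $\sqrt{N(s+\mu)h}\sim s/\sqrt2$ diverges, at the same rate as $\log(1/h)\sim2s$.
\end{remark}

\begin{remark}\label{rem:bias}
Some condition on mutation is needed. For one island with $s=b=1$ and $a=1/N$, the density of $W$ is proportional to $x(1-x)^{2N-1}e^{2Nx}$. Thus $h$ is of order $N^{-1/2}$, while $\sqrt N\,W$ has a Rayleigh limit. We do not know whether Theorem~\ref{thm:sels} holds for $a<b$ with a constant depending on $a/b$, or how far \eqref{eq:sel} can be relaxed.
\end{remark}

In the neutral case we have bounds in both directions.

\begin{theorem}\label{thm:neu}
For either model, if it is neutral with bias $p$, then
\[
\dK\le\frac{18\,\rho}{\sqrt{p(1-p)}},\qquad |\E U^3|\ge2\,|1-2p|\,\rho^3,\qquad \E U^4\le111+\frac{36}{p(1-p)} .
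\]
If $p=\frac12$, then $3-\E U^4\ge\rho^4/108$.
\end{theorem}

Theorem~\ref{thm:neus} follows. The first bound gives sufficiency. Conversely, suppose that $U$ is asymptotically normal. If $p\ne\frac12$, the bound on $\E U^4$ implies $\E U^3\to0$. If $p=\frac12$, the last assertion of Theorem~\ref{thm:LY} implies $\E U^4\to3$. In both cases $\rho\to0$.

Suppose now that the parameters are invariant under a group acting transitively on $V$. Then $\Cov(X_i,W)=\sigma^2$ for every $i$, so
\begin{equation}\label{eq:trans}
\rho=\frac{\sigma}{\sqrt{p(1-p)}}\qquad\text{and}\qquad\dK\le\frac{18\,\sigma}{p(1-p)} .
\end{equation}
In a homogeneous neutral population, the law of large numbers for $W$ is thus equivalent to the central limit theorem. For graphs this can be expressed in terms of meeting times.

\begin{corollary}\label{cor:PR}
Consider neutral Moran models with fixed bias $p$ and $\mu_i=\mu$, in which $q$ generates the rate one simple random walk on a connected vertex-transitive graph and $|V|\to\infty$. The rate $\mu$ may depend on the graph. Let $T$ be the meeting time of two independent stationary walks. Then $W$ is asymptotically normal if and only if $\mu\,\E T\to\infty$.
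\end{corollary}

\begin{remark}
On regular graphs, the conjecture of \cite[Section~1.3]{PR} asserts that $\mu\E T\to\infty$ is sufficient when $p=\frac12$. Corollary~\ref{cor:PR} proves this under transitivity, but regularity is not enough. Take two complete graphs on $n$ vertices, delete one edge from each, and join the four endpoints by two crossing edges. A stationary walk changes sides at rate $\mathrm O(n^{-2})$, so $\E T$ is at least of order $n^2$. Two walks that start on the same side meet in a time of order $n$. For $\mu=n^{-3/2}$ we get $\mu\E T\to\infty$, whereas $\rho^2\ge 4\sigma^2=\E e^{-2\mu T}\to\frac12$. By Theorem~\ref{thm:neus} there is no normal limit.
\end{remark}

\section{Proofs of the main results}

\subsection{Outline of the method}

The argument has three steps.
\begin{enumerate}
\item We tilt the law of the Moran model by the square root of Maruyama's exponential martingale \cite{Maruyama}. This turns selection into neutral copying together with a ferromagnetic interaction. A convexity argument shows that copying a random parent preserves the Lee--Yang property, and ferromagnetic interactions are known to preserve it \cite{Asano,LS}. The use of Trotter's formula to carry a zero-free region along a particle system follows \cite{BBL,LV}, where a different region is treated for other dynamics.
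\item We convert a zero-free disc into a normal approximation. This principle is developed in \cite{LPRS,MS,EF,DGTT}. Lemma~\ref{lem:analytic} is a variant adapted to our setting, and its reflection argument is modelled on \cite{MS,EF}. When selection is much weaker than mutation, Lemma~\ref{lem:weak} supplies a larger disc.
\item In the neutral case we condition on the partition into families. This approach, and the variance inequality \eqref{eq:var}, are used for a different model in \cite{IW}. We bound the resulting three- and four-lineage probabilities by two-lineage probabilities. The converse for $p=\frac12$ relies on Theorem~\ref{thm:LY}.
\end{enumerate}

We use Hurwitz's theorem repeatedly: on a connected open subset of $\mathbb C^n$, a locally uniform limit of analytic functions without zeros either has no zeros or vanishes identically.

\subsection{Operations that preserve the Lee--Yang property}

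Let $\mathbb D$ be the open unit disc. For a non-zero, non-negative measure $\nu$ on $\{0,1\}^V$, let $f_\nu(\zeta)=\sum_\eta\nu(\eta)\prod_i\zeta_i^{\eta_i}$. Write $\nu\in\cL$ if $f_\nu$ has no zeros in $\mathbb D^V$. By Hurwitz's theorem, $\cL$ is closed under non-zero limits. It is also closed under summing out a coordinate, which amounts to letting $\zeta_i\uparrow1$.

\begin{lemma}\label{lem:ops}
Let $\nu\in\cL$.
\begin{enumerate}
\item On $\mathbb D^V$, the function $y_i=\zeta_i\partial_if_\nu/f_\nu$ satisfies $\Re y_i\le\frac12$.
\item If we adjoin a new coordinate equal to $\eta_I$, where $I\in V$ is an independent random index, the resulting measure is in $\cL$.
\item If $i\neq j$ and $0<\tau\le1$, then the measure $\tau^{\mathbf 1\{\eta_i\ne\eta_j\}}\nu(\eta)$ is in $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathbb D^V$. Since $f_\nu$ is affine in $\zeta_i$, replacing $\zeta_i$ by $\omega\zeta_i$ multiplies $f_\nu$ by $1-(1-\omega)y_i$. This factor is non-zero for all $\omega\in\mathbb D$. The map $\omega\mapsto1/(1-\omega)$ takes $\mathbb D$ onto $\{\Re y>\frac12\}$, which proves the first claim.

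In the second claim, let $\omega\in\mathbb D$ be the variable of the new coordinate. The new polynomial is
\[
f_\nu(\zeta)\Big(1-(1-\omega)\sum_i\P(I=i)\,y_i\Big).
\]
The average of the $y_i$ has real part at most $\frac12$, so this is non-zero.

For the third claim, replace $(\zeta_i,\zeta_j)$ by $(\omega\zeta_i,\omega\zeta_j)$. We obtain a polynomial in $\omega$ of degree at most two with no zeros in $|\omega|\le1$. It equals $A(1+u\omega)(1+v\omega)$ with $A\ne0$ and $|u|,|v|<1$. The change of measure multiplies its linear coefficient by $\tau$, so the new value at $\omega=1$ is
\[
A\big(1+\tau(u+v)+uv\big)=A(1+u)(1+v)\Big[\frac{1+\tau}2+\frac{1-\tau}2\cdot\frac{1-u}{1+u}\cdot\frac{1-v}{1+v}\Big].
\]
The last two fractions have positive real parts, so their product is not a negative real number. Hence the bracket is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LY}}

We first treat the Moran model. The state in which everyone has type 1 can be reached from every state, so the chain converges to a unique stationary law. Let $\eta_i$ indicate that $i$ has type 2, and write $|\eta|=\sum_i\eta_i$ and $\theta=\sqrt\lambda$. The rate matrix of the chain is
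\[
Q=\sum_{i\ne j}q_{ij}Q_{ij}+\sum_iQ_i .
\]
Here $Q_i$ describes mutation at $i$. The matrix $Q_{ij}$ changes $(\eta_i,\eta_j)$ from $(0,1)$ to $(1,1)$ at rate $1$, and from $(1,0)$ to $(0,0)$ at rate $\theta^2$.

Let $\nu_t$ be the law at time $t$, started from $\eta=0$, and set $\tilde\nu_t(\eta)=\theta^{|\eta|}\nu_t(\eta)$. Then $\tilde\nu_t=\delta_0e^{t\tilde Q}$, where a tilde on a matrix means that its $(\eta,\eta')$ entry is multiplied by $\theta^{|\eta'|-|\eta|}$. Let $C_{ij}$ be the stochastic matrix that overwrites $\eta_i$ by $\eta_j$. Both kinds of transition have entry $\theta$ in $\tilde Q_{ij}$, and comparing diagonal entries gives
\begin{equation}\label{eq:tilt}
\tilde Q_{ij}=\theta(C_{ij}-\mathrm{Id})-\frac{(\theta-1)^2}{2}\mathbf 1\{\eta_i\ne\eta_j\}+\frac{\theta^2-1}{2}(\eta_j-\eta_i),
\end{equation}
where the last two terms are diagonal matrices. The last term contributes nothing to $\tilde Q$. Indeed, either $\theta=1$, or $q$ has zero column sums and then $\sum_{i\neq j}q_{ij}(\eta_j-\eta_i)=0$.

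We check that each remaining term generates a semigroup that preserves $\cL$. Since $C_{ij}^2=C_{ij}$,
\[
e^{t(C_{ij}-\mathrm{Id})}=e^{-t}\,\mathrm{Id}+(1-e^{-t})C_{ij}.
\]
This operation adjoins a copy of $\eta_i$ or $\eta_j$, chosen at random, and then discards the old $\eta_i$. It preserves $\cL$ by the second part of Lemma~\ref{lem:ops}. The middle term of \eqref{eq:tilt} is covered by the third part.

For $\tilde Q_i$, with $a_i+b_i>0$, we undo the tilt. We must show that mutation preserves the absence of zeros of $f_\nu$ in $(\theta\mathbb D)^V$. Fix the other variables in $\theta\mathbb D$ and write $f_\nu=A+B\zeta_i$. After mutation for time $t$ this becomes
\[
\epsilon(A+B\zeta_i)+(1-\epsilon)(A+B)(1-y_*+y_*\zeta_i),\qquad \epsilon=e^{-(a_i+b_i)t},\quad y_*=\frac{b_i}{a_i+b_i}.
\]
If $A+B=0$, the zeros are unchanged. Otherwise the expression equals $(A+B)(1-y+y\zeta_i)$, where $y$ is a convex combination of $B/(A+B)$ and $y_*$. Now $1-y+y\zeta$ has no zeros in $\theta\mathbb D$ exactly when $y$ lies in the convex set
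\[
\{y:|1-y|\ge\theta|y|\}=\{y:(\theta^2-1)|y|^2+2\Re y\le1\}.
\]
This set contains $B/(A+B)$ by assumption, and it contains $y_*$ by \eqref{eq:M}.

Since $\delta_0\in\cL$, the Lie--Trotter formula for matrices gives $\tilde\nu_t\in\cL$. Letting $t\to\infty$, the tilted stationary law $\tilde\nu$ is in $\cL$. With $\zeta_i=e^{-z_i\pi_i}/\theta$, and $y_j$ computed for $\tilde\nu$, we have
\[
Z(z)=e^{\sum_iz_i\pi_i}f_{\tilde\nu}(\zeta),\qquad m_j(z)=1-y_j(\zeta).
\]
As $\log\theta=S\pi_i$, the condition $|\zeta_i|<1$ is the same as $\Re z_i>-S$. This proves the first assertion for the Moran model.

The following standard approximation transfers it to the diffusion. For $n\geq1$, place $n_i=\lceil n\pi_i\rceil$ individuals on island $i$. Let each copy any other given individual on its island at base rate $\gamma_i/2$, and any given individual on island $j\ne i$ at base rate $n\pi_iq_{ij}/(n_in_j)$. Take $\lambda=e^{2S/n}$ and mutation rates $\sqrt\lambda\,a_i$ and $b_i$. Stationarity of $(\pi_i)$ shows that the base rates into and out of each individual balance. This is therefore a Moran model with uniform weights, and its selection parameter is $S\sum_in_i/n\ge S$. It satisfies \eqref{eq:M} if the diffusion does. Let $X^{(n)}$ be its stationary vector of island frequencies.

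\begin{lemma}\label{lem:limit}
There is exactly one law on $[0,1]^V$ such that $\E\cA f(X)=0$ for all polynomials $f$. It is the weak limit of the laws of $X^{(n)}$, and it depends continuously on the parameters. Under this law, continuous increasing functions of $X$ are non-negatively correlated.
\end{lemma}

\begin{proof}
Put $y_i=1-x_i$. Acting on the monomials $y^{\bk}=\prod_iy_i^{k_i}$, the operator $\cA$ is the generator of a particle system with $k_i$ particles at $i$. Particles migrate according to $q$. At $i$, each particle branches at rate $s_i$, dies at rate $b_i$, and kills the whole system at rate $a_i$, while each pair coalesces at rate $\gamma_i$. This system does not explode. Following one particle shows that, from any non-empty state, the probability of killing within unit time is bounded below. Hence the system is eventually empty or killed. The function $\bk\mapsto\E\prod_i(1-X_i)^{k_i}$ is bounded and harmonic for it, and so equals the probability of becoming empty. This proves uniqueness, and continuity follows by compactness.

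By Taylor's theorem, the generator of the island frequencies in the $n$th model, applied to a polynomial $f$, converges uniformly to $\cA f$. Every limit point of $X^{(n)}$ therefore satisfies $\E\cA f(X)=0$.

Finally, the Moran model is monotone and changes one coordinate at a time. By Harris's theorem \cite{Harris}, such a chain preserves the non-negative correlation of increasing functions. Point masses have this property, so it passes to the stationary law and then to the limit.
\end{proof}

The moment generating functions of $X^{(n)}$ converge locally uniformly, and $Z(0)=1$. Hurwitz's theorem now gives the first assertion of Theorem~\ref{thm:LY} for the diffusion.

For the second assertion we follow Newman \cite{Newman}. By symmetry of the types, $\E e^{z(W-1/2)}$ is even. It has no zeros with $\Re z>0$, so all its zeros are imaginary. As a function of $z^2$ it is entire of order at most $\frac12$, and Hadamard's factorisation gives \eqref{eq:prod}. Expanding the logarithm,
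\begin{equation}\label{eq:zeros}
\sigma^2=2\sum_k\alpha_k^{-2},\qquad 3-\E U^4=12\sum_k(\alpha_k\sigma)^{-4}.
\end{equation}
The bound on $\E e^{xU}$ follows from $1+u\le e^u$. \qed

\begin{remark}
The argument also applies, with $S=0$, to the two discrete-generation chains of \cite{GW}. In their notation, assume $p_1\ge p_2$ and $p_1+p_2\le1$, and likewise for $q_1,q_2$. Each offspring then copies either a random parent or an independent Bernoulli variable of mean at most $\frac12$, so Lemma~\ref{lem:ops} applies. Sampling seeds without replacement amounts to permuting the seed bank uniformly, which preserves $\cL$ by the Grace--Walsh--Szeg\H{o} theorem.
\end{remark}

\subsection{From a zero-free disc to a normal approximation}

We need the classical coefficient bound for typically real functions. Suppose that $g(z)=\sum_kg_kz^k$ has real coefficients, is analytic for $|z|<r$, and has $\Im g\ge0$ in the upper half of this disc. Then
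\begin{equation}\label{eq:typ}
|g_k|\le k\,g_1r^{1-k},\qquad k\ge1.
\end{equation}
Indeed, $g_kt^k=\frac2\pi\int_0^\pi\Im g(te^{\ii\varphi})\sin k\varphi\,d\varphi$ for $t<r$, and $|\sin k\varphi|\le k\sin\varphi$.

\begin{lemma}\label{lem:analytic}
Suppose that $K(z)=\log\E e^{zW}$ is analytic for $|z|<R$, and that $\Re K'\ge\E W-1$ there. Then $R\sigma^2\le2$ and \eqref{eq:three} holds.
\end{lemma}

\begin{proof}
The function $K'-\E W+1$ has non-negative real part and equals $1$ at the origin. By Carath\'eodory's inequality, its $k$th Taylor coefficient has modulus at most $2R^{-k}$. Hence $\sigma^2\le2/R$, and $|K''|\le B:=8/R$ for $|z|\le R/2$. Put $L=\log\frac{40}{R\sigma^2}\ge\log20$ and $r=R/(6L)<R/8$.

Let $u(x,y)=\Re K(x+\ii y)$. This function is harmonic and even in $y$, so $|u_y|\le B|y|$ for $|x+\ii y|\le R/2$. Also $u(x,y)\le u(x,0)$, because $|\E e^{zW}|\le\E e^{W\Re z}$. Fix $0<t\le r$. On the rectangle $|x|\le R/4$, $0\le y\le t$, consider the harmonic functions
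\[
v(x,y)=u(x,y)-u(x,2t-y),\qquad \psi(x,y)=2Bt^2\sin\Big(\frac{\pi(t-y)}{2t}\Big)\frac{\cosh(\pi x/2t)}{\cosh(\pi R/8t)} .
\]
Both are non-negative on the horizontal sides. On the vertical sides, $|v|\le2Bt(t-y)\le\psi$. Thus $v+\psi\ge0$ throughout the rectangle. Divide by $2(t-y)$ and let $y\uparrow t$. For $|x|\le R/8$ we obtain
\[
\Im K'(x+\ii t)=-u_y(x,t)\ge-\pi Bt\,e^{-\pi R/16t}\ge-\pi Bt\,e^{-L}\ge-\sigma^2t .
\]
So \eqref{eq:typ} applies to $g(z)=K'(z)+\sigma^2z$ on $|z|<r$, with $g_1=2\sigma^2$. It gives $|K^{(k)}(0)|\le2\,k!\,\sigma^2r^{2-k}$ for $k\ge3$. Since $D=r\sigma$, this is the cumulant bound.

Summing the cumulant series,
\[
\Big|\log\E e^{zU}-\frac{z^2}2\Big|\le\frac{2|z|^3}{D-|z|},\qquad |z|<D .
\]
For real $|x|\le D/5$ this gives $\E e^{xU}\le e^{x^2}$, and Markov's inequality with $x=\pm t/2$ gives the tail bound. For real $|t|\le D/9$ it gives
\[
|\E e^{\ii tU}-e^{-t^2/2}|\le\frac{9|t|^3}{4D}e^{-t^2/4}.
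\]
Esseen's smoothing inequality \cite[Section~XVI.3]{Feller} now yields
\[
\dK\le\frac1\pi\int_{-D/9}^{D/9}\frac{|\E e^{\ii tU}-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}}\cdot\frac9D\le\frac{9}{\sqrt\pi D}+\frac{27.5}{D}\le\frac{33}D.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sel}}

The disc provided by Theorem~\ref{thm:LY} shrinks to a point as $s\to0$. The next lemma covers this range.

\begin{lemma}\label{lem:weak}
Consider the island diffusion with constant mutation rates, and set $p=a/\mu$. If $s\le\mu/8$, then $Z(z)\ne0$ and $|m_j(z)-p|\le\frac38$ whenever $\max_i|z_i|\le N\mu/4$.
\end{lemma}

\begin{proof}
We first prove an a priori estimate. Suppose that $2S\le r\le N\mu/4$ and that $Z$ has no zeros in the closed polydisc of radius $r$. For a power series $f=\sum_{\bk}f_{\bk}z^{\bk}$, let $\|f\|=\sum_{\bk}|f_{\bk}|r^{|\bk|}$. This norm is submultiplicative. The functions $y_j=m_j-p$ are analytic on a slightly larger polydisc, so they and their derivatives have finite norm. With $Y=\max_j\|y_j\|$, we claim that
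\begin{equation}\label{eq:boot}
Y\le\tfrac12\quad\Longrightarrow\quad Y\le\tfrac38 .
\end{equation}

Put $c_i=\pi_i\gamma_i\le1/N$. Apply $\E\cA f(X)=0$ to $f(x)=e^{\sum_iz_i\pi_ix_i}$ and divide by $Z$ to get
\[
0=\sum_i\pi_iz_i\Big[-\mu y_i+\sum_kq_{ik}y_k+c_i\Big(S+\frac{z_i}2\Big)\Big(m_i(1-m_i)-\frac{\partial_im_i}{\pi_i}\Big)\Big].
\]
Now apply $\pi_j^{-1}\partial_j$ and use $\pi_i\partial_jm_i=\pi_j\partial_im_j$. The result is
\begin{align}
\mu y_j+\mu\sum_iz_i\partial_iy_j&=\sum_kq_{jk}y_k+\cB_jy_j+c_j(S+z_j)m_j(1-m_j)\notag\\
&\qquad+\sum_ic_i\Big(S+\frac{z_i}2\Big)(1-2m_i)z_i\partial_iy_j,\label{eq:yj}
\end{align}
where
\[
\cB_j=\sum_{i,k}\frac{\pi_iq_{ik}}{\pi_k}z_i\partial_k-\gamma_j(S+z_j)\partial_j-\sum_i\gamma_i\Big(S+\frac{z_i}2\Big)z_i\partial_i^2 .
\]
Each of the three parts of $\cB_j$ maps a monomial $z^{\bk}$ to $-d\,z^{\bk}$ plus a polynomial of norm at most $d\,\|z^{\bk}\|$, for some $d\ge0$ depending on $\bk$. For the first part this holds because $\sum_i\pi_iq_{ik}=0$, and for the others because $r\ge2S$.

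Choose $j$ with $\|y_j\|=Y$. The coefficients $y_{j,\bk}$ of $y_j$ are real. Define the linear functional
\[
\ell(f)=\sum_{\bk}\operatorname{sgn}(y_{j,\bk})f_{\bk}\,r^{|\bk|}.
\]
Then $|\ell(f)|\le\|f\|$ and $\ell(y_j)=Y$, so $\ell(\sum_kq_{jk}y_k)\le0$. The preceding observation gives $\ell(\cB_jy_j)\le0$. Moreover $\ell(\sum_iz_i\partial_iy_j)=\sum_i\|z_i\partial_iy_j\|=:J$. If $Y\le\frac12$, then $\|m_j(1-m_j)\|\le\frac14+Y+Y^2\le1$ and $\|1-2m_i\|\le2$. Applying $\ell$ to \eqref{eq:yj},
\[
\mu Y+\mu J\le\frac{S+r}N+\frac{2S+r}{N}J\le\frac{3\mu}8+\frac\mu2J ,
\]
which proves \eqref{eq:boot}.

Now let $r=N\mu/4$, so that $2S\le r$. For $t\in(0,1]$, consider the model with selection parameter $tS$ and the polydisc of radius $tr$. Let $I$ be the set of $t$ for which $Z$ has no zeros in this closed polydisc and $Y\le\frac38$. By Lemma~\ref{lem:limit}, the entire function $z\mapsto Z(tz)$ of this model depends continuously on $t$, locally uniformly in $z$. By Cauchy's estimates, $Y$ is therefore continuous at every $t$ for which the closed polydisc is free of zeros.

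As $t\to0$ we have $Y\to0$, because $\E X_j=p$ in the neutral model. So $I$ is not empty. It is open by \eqref{eq:boot}. For $t\in I$ we have $|m_j|\le2$, and hence $|Z|\ge e^{-2r}$, on the polydisc. This bound passes to limits, so $I$ is closed in $(0,1]$. Thus $1\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sel}]
Note that $K'(z)=\sum_j\pi_jm_j(z,\dots,z)$. In the first case, and in the second case when $s>\mu/8$, we have $R\le S$ and \eqref{eq:M} holds. Theorem~\ref{thm:LY} then shows that $K$ is analytic, with $\Re K'\ge\frac12$, for $|z|<R$. In the second case with $s\le\mu/8$ we have $R\le N\mu/8$, and Lemma~\ref{lem:weak} gives $|K'-\E W|\le\frac34$ on the same disc. So Lemma~\ref{lem:analytic} always applies.

It remains to bound the variance in the second case. Let $H=N\sum_i\pi_i^2\gamma_iX_i(1-X_i)$, so that $\E H=h$. Migration does not contribute to the drift of $W$, which equals $a-\mu W+sH$. Applying stationarity to $\frac12(W-\E W)^2$,
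\[
\mu\sigma^2-s\Cov(H,W)=\frac h{2N}.
\]
Since $|\partial_iH|\le\pi_i$, both $W$ and $W+H$ are increasing functions of $X$. By Lemma~\ref{lem:limit}, $\Cov(H,W)\ge-\sigma^2$. Hence $(\mu+s)\sigma^2\ge h/(2N)$, that is, $R\sigma^2\ge h/18$. It follows that $(R\sigma)^2\ge N(s+\mu)h/162$. The last bound follows from $198\sqrt{162}<2600$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neu}}

It is enough to treat the Moran model. Indeed, individuals on the same island are exchangeable in the approximating models of Lemma~\ref{lem:limit}. So $\rho$, the law of $U$ and its moments converge to those of the diffusion, and all four inequalities pass to the limit.

We use the usual genealogical description. Lineages move according to $q$, coalesce on meeting, and are killed by a mutation at rate $\mu_i$ when at $i$. Individuals whose lineages coalesce form a family. Given the families, each has type 1 with probability $p$, independently of the others. Let $w_1,w_2,\dots$ be the masses of the families under $(\pi_i)$.

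Let $\phi_{ij}$ be the probability that $i$ and $j$ are in the same family. Equivalently, it is the probability that independent killed chains from $i$ and $j$ meet while both are alive. Put
\[
F_k=\E\sum_lw_l^k,\qquad F=F_2,\qquad G=\max_i\sum_j\pi_j\phi_{ij}.
\]
Since $\Cov(X_i,X_j)=p(1-p)\phi_{ij}$, we have $\sigma^2=p(1-p)F$ and $\rho=G/\sqrt F$. Being a correlation, $\rho\le1$.

\begin{lemma}\label{lem:fam}
We have $G^3\le F_3\le4FG$ and $F_4\le36FG^2$. Furthermore,
\begin{equation}\label{eq:var}
\Var\Big(\sum_lw_l^2\Big)\le F_4 .
\end{equation}
\end{lemma}

\begin{proof}
The family of $i$ has expected mass $\sum_j\pi_j\phi_{ij}$, so $F_3\ge G^3$ by Jensen's inequality.

Let $\omega_0,\omega_1,\dots$ be independent killed chains started from $(\pi_i)$. Let $T_l$ be the first time at which $\omega_l$ meets $\omega_0$, and let $\Lambda=\Lambda(\omega_0)=\P(T_1<\infty\mid\omega_0)$. As in Khas'minskii's lemma, we order the meeting times to obtain
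\begin{equation}\label{eq:khas}
\E\Lambda^k\le k!\,\P(T_1\le\dots\le T_k<\infty)\le k!\,FG^{k-1}.
\end{equation}
To see the second inequality, condition on $\omega_0,\dots,\omega_{k-1}$ up to the stopping time $T_{k-1}$. At that time $\omega_k$ is alive and at $j$ with probability at most $\pi_j$. It therefore meets $\omega_0$ then or later with probability at most $G$. Now iterate, and use $\P(T_1<\infty)=F$.

The number $F_k$ is the probability that $k$ independent samples from $(\pi_i)$ lie in one family. We construct their lineages in turn. Lineage $l$ follows $\omega_l$ until it meets a lineage with a smaller label, and follows that lineage afterwards. If all $k$ lie in one family, then each $\omega_l$ with $2\le l\le k$ meets some $\omega_{l'}$ with $1\le l'<l$. The choices of $l'$ form one of $(k-1)!$ trees.

For $k=3$, each tree has probability $\E\Lambda^2$. For $k=4$, a star has probability $\E\Lambda^3$, and a path has probability
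\[
\E\big[\mathbf 1\{\omega_1\text{ meets }\omega_2\}\Lambda(\omega_1)\Lambda(\omega_2)\big]\le\E\Lambda^3,
\]
by $2xy\le x^2+y^2$. With \eqref{eq:khas}, this gives the upper bounds on $F_3$ and $F_4$.

Finally, if samples $1,2$ lie in one family and samples $3,4$ in a different one, then $\omega_1$ meets $\omega_2$ and $\omega_3$ meets $\omega_4$. These two events are independent, so $\E(\sum_lw_l^2)^2\le F_4+F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neu}]
Given the families, $U$ is a sum of independent centred variables with total variance $v=\sum_lw_l^2/F$. If $v\ge\frac12$, we apply the Berry--Esseen theorem, with constant $1$, together with $|\Phi(x/\sqrt v)-\Phi(x)|\le|v-1|$. If $v<\frac12$, then $2|v-1|>1$. In both cases the conditional distribution function of $U$ differs from $\Phi$ by at most
\[
\frac{2^{3/2}\sum_lw_l^3}{\sqrt{p(1-p)}\,F^{3/2}}+2|v-1| .
\]
By Lemma~\ref{lem:fam}, $\E(v-1)^2\le36\rho^2$. Taking expectations,
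\[
\dK\le\frac{2^{7/2}\rho}{\sqrt{p(1-p)}}+12\rho\le\frac{18\rho}{\sqrt{p(1-p)}} .
\]
The same conditioning gives
\[
\E U^3=\frac{1-2p}{\sqrt{p(1-p)}}\cdot\frac{F_3}{F^{3/2}},\qquad \E U^4\le3\,\E v^2+\frac{F_4}{p(1-p)F^2},
\]
and the next two bounds follow from Lemma~\ref{lem:fam}.

Now let $p=\frac12$, and let $j$ attain the maximum in the definition of $\rho$. The function
\[
\chi(z)=2m_j(z,\dots,z)-1=\sum_k\chi_kz^k
\]
is odd, by symmetry of the types, and $\chi_1=2\Cov(X_j,W)=\rho\sigma$. By Theorem~\ref{thm:LY} it is analytic for $|z|<\alpha_1$, and $\Re\chi\ge0$ when $\Re z>0$. Thus \eqref{eq:typ} applies to $\ii\chi(-\ii z)$, and $|\chi_k|\le k\rho\sigma\alpha_1^{1-k}$. On the real axis $\chi\le1$, so
\[
1\ge\chi(\alpha_1/3)\ge\frac{\rho\sigma\alpha_1}{3}\Big(1-\sum_{k=3,5,\dots}k\,3^{1-k}\Big)=\frac{19}{96}\rho\sigma\alpha_1\ge\frac{\rho\sigma\alpha_1}6 .
\]
By \eqref{eq:zeros}, $3-\E U^4\ge12(\alpha_1\sigma)^{-4}\ge\rho^4/108$.
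\end{proof}

\subsection{Proof of Corollary~\ref{cor:PR}}

By \eqref{eq:trans} and Theorem~\ref{thm:neus}, asymptotic normality is equivalent to $F=\E e^{-2\mu T}\to0$. By Jensen's inequality this implies $\mu\E T\to\infty$. For the converse, let $n=|V|$ and fix $c>0$. It suffices to show that if $F\ge c$ and $n>2/c$, then $\mu\E T$ is bounded in terms of $c$.

The matrix $\Gamma=(\mu-q)^{-1}$ is symmetric, and by transitivity its diagonal has a constant value $\Gamma_0\ge1/(1+\mu)$. The matrix $\phi$ is the unique solution of $2\mu\phi=q\phi+\phi q$ off the diagonal with $\phi_{ii}=1$. Hence $\phi=\Gamma/\Gamma_0$. This is the Laplace transform, at $\mu$, of the hitting time of $j$ from $i$. In particular $\phi_{ik}\ge\phi_{ij}\phi_{jk}$. Taking row sums gives $nF=1/(\mu\Gamma_0)\le1+1/\mu$. Since $nF>2$, we get $\mu\le1$ and $n\mu\le2/F$.

Say that $i$ and $j$ are \emph{linked} if $\phi_{ij}\ge\epsilon:=F^2/5$. We claim that the graph of links is connected. Suppose that $B\ne V$ is one of its components, and let
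\[
u(i)=\mu\sum_{j\in B}\Gamma_{ij}=\frac1{nF}\sum_{j\in B}\phi_{ij}.
\]
Then $u\le\epsilon/F$ off $B$, and $u\ge1-\epsilon/F$ on $B$. Also $\mu u=qu$ off $B$. In a connected vertex-transitive graph of degree $d$, at least $d$ edges leave every non-empty proper set of vertices \cite[Lemma~3.3.3]{GR}. Summing $\mu u=qu$ over the complement of $B$, we find
\[
\frac25\ge\frac{n\mu\epsilon}F\ge\mu\sum_{i\notin B}u(i)=\sum_{i\notin B,\,j\in B}q_{ij}\big(u(j)-u(i)\big)\ge1-\frac{2\epsilon}F\ge\frac35,
\]
a contradiction.

Since $\sum_j\phi_{ij}=nF$, each vertex is linked to at least $nF/2$ vertices, itself included. Along a shortest path of links, the neighbourhoods of every third vertex are disjoint. So the graph of links has diameter at most $6/F$, and
\[
\phi_{ij}\ge c_1:=(c^2/5)^{6/c}\qquad\text{for all }i,j .
\]
Let $t=\log(2/c_1)/(2\mu)$. From any pair of starting points, two walks meet by time $t$ with probability at least $c_1-e^{-2\mu t}=c_1/2$. By the Markov property $\E T\le2t/c_1$, so $\mu\E T\le c_1^{-1}\log(2/c_1)$. \qed

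\end{document}
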